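\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem{lemma}{Lemma}
\newtheorem{step}{Step}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cS}{\mathcal{S}}

\title{Distinct Character Degrees over a Normal Subgroup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $N$ be a minimal normal subgroup of a finite group $G$, and suppose that the
irreducible characters of $G$ that are nontrivial on $N$ have distinct degrees.
Loukaki proved that $(G,N)$ is then a Camina pair, provided that $G$ is solvable.
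We give an exact characterization for all finite groups. Either there is just one
such character, or $|N|=2^n$ with $4\mid n$, the group $G$ is solvable, and there
are two, of degrees $d$ and $2d$. The second case occurs for infinitely many $n$.
We also treat normal subgroups that are not minimal.
\end{abstract}

\maketitle

\section{Introduction}

All groups in this paper are finite. For a normal subgroup $N\ne1$ of $G$, let
$\Irr(G|N)$ be the set of those $\chi\in\Irr(G)$ with $N\not\le\Ker(\chi)$.
Following Loukaki \cite{lou}, we say that $(G,N)$ has \emph{property (D)} if no
two members of $\Irr(G|N)$ have the same degree. We call $(G,N)$ a \emph{Camina
pair} if all members of $\Irr(G|N)$ vanish off $N$. An equivalent condition is that
each $x\in G\setminus N$ is conjugate to every element of $xN$; see \cite{cam}.

Berkovich, Chillag and Herzog \cite{bch} determined the nonabelian groups $G$ for
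which $(G,G')$ has property (D), and all of them are solvable. For a solvable group
$G$ and a minimal normal $p$-subgroup $N$, property (D) was studied by Berkovich,
Isaacs and Kazarin \cite[Corollary 4.5]{bik} and by Loukaki \cite[Theorem A]{lou}.
Loukaki showed that $(G,N)$ is a Camina pair, and that $G$ is a $2$-group, a doubly
transitive Frobenius group, or a group of a third type, for which
$O_{p'}(G)=Z(G)=1$ and $(O^{p'}(G),N)$ is a Camina pair. The conditions defining the
third type do not imply (D), and they do not bound $|\Irr(G|N)|$.

We remove the solvability hypothesis and obtain conditions that are both necessary
and sufficient. Below, $n_p$ is the $p$-part of the integer $n$, and $V^\#$ is the
set of nonidentity elements of the group $V$.

\begin{thmA}
Let $N$ be a minimal normal subgroup of a finite group $G$. Then $(G,N)$ has
property (D) if and only if it is a Camina pair, $|N|=p^n$ for a prime $p$, and one
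of the following holds.
\begin{enumerate}
\item $G$ is transitive on $\Irr(N)^\#$. In this case $|\Irr(G|N)|=1$.
\item $p=2$, $4\mid n$, $n\ge8$, and $G$ has two orbits on $\Irr(N)^\#$, of sizes
$(2^n-1)/5$ and $4(2^n-1)/5$. In this case $\Irr(G|N)$ consists of two characters, of
degrees $d$ and $2d$ for some $d$. Moreover $G$ is solvable, and $G/O_2(G)$ is a
subgroup of order $n_2(2^n-1)/5$ of $\Gamma L_1(2^n)$.
\end{enumerate}
In both cases $N$ is the only minimal normal subgroup of $G$, and $C_G(N)=O_p(G)$.
\end{thmA}

The groups of type (1) are those with an irreducible character that is nonzero on
exactly two conjugacy classes. They were introduced by Gagola \cite{gag}, who
described $G/O_p(G)$, and some of them are not solvable; see also \cite{bh}.

For normal subgroups that are not minimal we prove the following.

\begin{thmB}
Let $M\ne1$ be a normal subgroup of $G$ that is not minimal normal. Then $(G,M)$ has
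property (D) if and only if one of the following holds.
\begin{enumerate}
\item $M=G\cong S_3$.
\item $G$ is the Frobenius group $3^2{:}Q_8$, and $M=G'$.
\item There is a $G$-chief series $1=M_0<\dots<M_k=M$ whose factors all have the same
order, a power of $4$, and each pair $(G/M_{i-1},M_i/M_{i-1})$ is as in Theorem A.
\end{enumerate}
\end{thmB}

The exceptions at the prime $2$ do exist. In particular, the bound
$|\Irr(G|N)|\le2$ given by Theorem A is best possible.

\begin{thmC}
Type (2) of Theorem A occurs for every $n\ge12$ with $n\equiv4\pmod 8$. Type (3) of
Theorem B occurs with $k=2$ and factors of order $4^j$, for every $j\ge1$.
\end{thmC}

We have not been able to decide whether type (2) of Theorem A occurs with $8\mid n$,
or whether $k>2$ is possible in Theorem B.

The work on solvable groups rests on Theorem E of \cite{bik}, which is the solvable
case of the next statement. We need it for all groups, and we prove it in the last
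section.

\begin{thm}\label{inv}
Let $Z$ be a normal $p$-subgroup of $T$, and let $\theta\in\Irr(Z)$ be $T$-invariant.
If the members of $\Irr(T|\theta)$ have distinct degrees, then $T$ is a $p$-group and
$\theta$ is fully ramified in $T/Z$, that is, $|\Irr(T|\theta)|=1$.
\end{thm}

This is a special case of a conjecture of Higgs \cite{higgs}; other cases are treated
in \cite{higgs} and \cite{lou}. Our proofs of Theorems A, B and \ref{inv} depend on the
classification of finite simple groups. Standard character theory is taken from
\cite{is}, and we write $G(\phi)$ for the stabilizer of $\phi$ in $G$.

\section{The pairs $(G,N)$ with property (D)}

We begin with a familiar observation.

\begin{lemma}\label{camina}
Let $N\ne1$ be an abelian normal subgroup of $G$. Then $(G,N)$ is a Camina pair if and
only if $|\Irr(G|\lambda)|=1$ for all $\lambda\in\Irr(N)^\#$. In that case the
character $\chi$ above $\lambda$ satisfies
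$$\chi(1)^2=|G:N|\,|G:G(\lambda)|,$$
so (D) holds exactly when the orbits of $G$ on $\Irr(N)^\#$ have distinct sizes.
\end{lemma}

\begin{proof}
By Clifford's theorem, $\chi\in\Irr(G|\lambda)$ vanishes off $N$ if and only if
$\lambda^G=e\chi$ for some $e$. Then $|G:N|=e\chi(1)$ and $\chi(1)=e|G:G(\lambda)|$.
\end{proof}

For a prime $p$, let $\cS_p$ be the multiplicative group of the positive rational
numbers $p^{2a}x/y$, where $a,x,y$ are integers and $x\equiv y\equiv1\pmod{p^2}$. It
contains every nonempty sum of distinct powers of $p^2$, and it does not contain $2$.

The next result is part of the classification of $p'$-semiregular groups by
Fleischmann, Lempken and Tiep \cite{flt}.

\begin{lemma}\label{flt}
Let $L$ be a quasisimple group with $O_p(L)=1$, acting on a nonzero finite vector space
of characteristic $p$ so that all stabilizers of nonzero vectors are $p$-groups. Then
$L$ is $SL_2(p^a)$, or $Sz(2^a)$ with $p=2$, or $SL_2(r)$ with $p=3$ and $r\ge5$ a
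prime, or $SL_2(5)$ with $p\ge7$.
\end{lemma}

The number $5$ in Theorem A comes from the following lemma.

\begin{lemma}\label{orbits}
Let $H$ act faithfully and irreducibly on an $\F_p$-space $V$ of order $p^n$. Assume
that the stabilizers of nonzero vectors are $p$-groups, that the orbits on $V^\#$ have
distinct sizes, and that the ratio of any two of these sizes is a square. If $H$ is not
transitive on $V^\#$, then $p=2$, $4\mid n$, $n\ge8$, the orbit sizes are $(2^n-1)/5$
and $4(2^n-1)/5$, and $H$ is a subgroup of order $n_2(2^n-1)/5$ of $\Gamma L_1(2^n)$.
\end{lemma}

\begin{proof}
Put $m=|H|_{p'}$ and $t=(|V|-1)/m$. A Sylow $p$-subgroup fixes a nonzero vector, so
the orbit sizes are $mp^{2i}$ for distinct integers $i\ge0$, one of which is $0$.
Therefore
\begin{equation}\label{size}
1<t<\frac{p^2}{p^2-1}\,|H|_p,\qquad |H|_p\ge p^2,
\end{equation}
and $|\Delta|\in m\cS_p$ for every nonempty $H$-invariant set $\Delta\subseteq V^\#$.
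We have $O_p(H)=1$. Every $p'$-subgroup is semiregular on $V^\#$, so the Sylow
subgroups for primes other than $p$ are cyclic or generalized quaternion.

\setcounter{step}{0}
\begin{step}
$H$ has no normal subgroup $L$ isomorphic to $SL_2(q)$ or $Sz(q)$, where $q=p^a\ge3$.
\end{step}

Suppose that it has. Let $U$ be a Sylow $p$-subgroup of $L$, so that $u=|U|$ is $q$ or
$q^2$, respectively. Put $W=C_V(U)$ and $w=|W|$. A cyclic subgroup $D$ of order $q-1$
in $N_L(U)$ is semiregular on $W^\#$, and hence $w$ is a power of $q$. The absolutely
irreducible constituents of $V_L$ have a common dimension $d\ge2$, with $d\ge4$ for
$Sz(q)$. In each of them the fixed space of $U$ has dimension $1$. Thus $|V|=w^d$.

The $u+1$ conjugates of $W$ meet pairwise in $0$, since two Sylow $p$-subgroups of $L$
do not generate a $p$-group. So the union $\Delta$ of the conjugates of $W^\#$ is an
$H$-invariant set of size $(u+1)(w-1)$, and
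$$\rho:=\frac{|V^\#\setminus\Delta|}{|\Delta|}=\frac{w+w^2+\dots+w^{d-1}-u}{u+1}.$$
If $w\ne u$, then $\rho\ne0$, and so $\rho\in\cS_p$. If $w>u$, then
$\rho/u\equiv-1\pmod q$, which is impossible as $q\ge3$. If $w<u$, then $L=Sz(q)$ and
$w=q$. The $2$-part of $\rho$ is then $q$, which is not a square. Hence $w=u$.

If $L=SL_2(q)$, then $q^2-1$ divides $m$, which divides $q^d-1$. So $d$ is even, and
$d\ne2$ because $t>1$. In both cases, then, $d\ge4$ and $t\ge|V^\#|/|\Delta|>u^2$.
On the other hand $W$ generates the semisimple module $V_L$, so $C_H(L)$ is faithful
on $W$. It commutes with $D$, whose irreducible summands in $W$ have order $q$. Thus
$|C_H(L)|_p\le u/q$. As $|\Aut(L)|_p\le ua$, we get from \eqref{size} that
$t<4u^2a/(3q)\le u^2$, a contradiction.

\medskip
A component of $H$ is normal in $H$, because its central quotient has order divisible
by an odd prime other than $p$, and the corresponding Sylow subgroup of $H$ is cyclic.
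Let $E$ be the product of $O_2(H)$ and the components of $H$. By Lemma \ref{flt} and
Step 1, $E=1$ if $p=2$. If $p$ is odd, the structure of the Sylow $2$-subgroup shows
that $E$ is a cyclic $2$-group, a generalized quaternion group, or a group of one of the
last two kinds in Lemma \ref{flt}. The generalized Fitting subgroup of $H$ is
$F\times E$, where $F$ is a cyclic $p'$-group of odd order. Put $C=C_H(F)$. Then $H/C$
is abelian and $C_C(E)=F\times Z(E)$.

\begin{step}
$C$ is a $p'$-group.
\end{step}

Otherwise $p$ divides $|\Aut(E)|$, so $p=3$ and $E$ is $Q_8$ or $SL_2(r)$ with $r\ge5$
a prime. If $E=Q_8$, then $F$ is a central Hall subgroup of $C$, and $C=F\times C_1$
with $C_1/Z(E)$ isomorphic to $A_4$ or $S_4$. Hence $O^{3'}(C)\cong SL_2(3)$, contrary
to Step 1.

Let $E=SL_2(r)$, and let $d$ be the dimension of an absolutely irreducible constituent
of $V_E$. The central involution acts as $-1$ and has determinant $1$, so $d$ is even.
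An element of order $r$ is conjugate to $(r-1)/2$ of its powers, so $r\le2d+1$. Choose
an irreducible submodule $V_0$ of $V_E$, and let $Y=\Hom_E(V_0,V)$ have order $3^b$. The
homogeneous component containing $V_0$ has order $3^{bd}$, and so $r\mid3^{bd}-1$.

The $3'$-subgroups of $C_H(E)$ are semiregular on $Y^\#$. A Sylow $3$-subgroup of
$C_H(E)$ acts faithfully on $F$. It therefore permutes semiregularly the eigenspaces of
$F$ on $Y\otimes\overline{\F}_3$, which afford faithful characters. Hence $|C_H(E)|$
divides $(3^b-1)b_3$, and \eqref{size} gives
\begin{equation}\label{three}
3^{b(d-1)}<\tfrac98\,r(r^2-1)\,b_3<\tfrac98\,(2d+1)^3\,b_3 .
\end{equation}
If $3\mid b$, then $3^{3d-4}<\frac98(2d+1)^3$, so $d=2$ and $r=5$. Now
$5\mid3^{2b}-1$ gives $6\mid b$, against \eqref{three}. If $3\nmid b$, then
$9\mid r^2-1$ by \eqref{size}, so $r\ge17$. Now \eqref{three} forces $d=8$, $r=17$ and
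$b=1$. But $17\nmid3^8-1$.

\medskip
It follows that $H=K\rtimes P$, where $|K|=m$ and $P$ is an abelian $p$-group acting
faithfully on $F$. As above, $P$ permutes the eigenspaces of $F$ semiregularly, so $V$ is
a free $P$-module. Put $v=|C_V(P)|$. For $D\le P$, Glauberman's lemma shows that the
number of $D$-invariant $K$-orbits on $V^\#$ is
$$t(D)=\frac{v^{|P:D|}-1}{|C_K(D)|}.$$
The orbits of $P$ on the set of these $K$-orbits, taken for $D=1$, have sizes that are
distinct even powers of $p$. In particular $t(D)=1$ whenever $|P:D|\le p$. Thus
$|C_K(P)|=v-1$, and
\begin{equation}\label{max}
|C_K(D):C_K(P)|=\frac{v^p-1}{v-1}\qquad\text{if }|P:D|=p.
\end{equation}

\begin{step}
$K=FC_K(P)$, and $P$ is cyclic.
\end{step}

If $P$ does not centralize $E$, then $p=3$, $E=Q_8$, and $D=C_P(E)$ has index $3$ in
$P$. The left side of \eqref{max} is then divisible by $|E:C_E(P)|=4$, while the right
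side is odd. So $P$ centralizes $E$. Hence $[K,P]\le C_C(E)=F\times Z(E)$ and
$[K,P]=[K,P,P]\le F$. This gives $K=FC_K(P)$, and so $C_K(D)=C_F(D)C_K(P)$ for all
$D\le P$.

By \eqref{max}, the subgroups $C_F(D)$ with $|P:D|=p$ all have the same order, which
exceeds $|C_F(P)|$. They coincide because $F$ is cyclic. Two different maximal
subgroups would generate $P$, so $P$ has only one.

\begin{step}
The conclusion of the lemma holds.
\end{step}

Let $P_j$ be the subgroup of index $p^j$ in $P$, and put $t_j=t(P_j)$. Then $t_0=1$, and
$t_j-t_{j-1}$ is $0$ or $p^j$, the latter only for even $j$. Also
$$\frac{t_j}{t_{j-1}}=\frac{\Phi_j}{f_j},\quad\text{where}\quad
\Phi_j=\frac{v^{p^j}-1}{v^{p^{j-1}}-1},\quad f_j=|C_F(P_j):C_F(P_{j-1})|.$$
If a prime $\ell$ divides $\Phi_j$, then $\ell\ne p$, and so $v$ has order $p^j$ modulo
$\ell$. If $\ell$ divides $f_j$, then $P_j$ is the kernel of the action of $P$ on the
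cyclic Sylow $\ell$-subgroup of $F$. In both cases $\ell\equiv1\pmod{p^j}$.

Take the least $j$ with $t_j>1$. Then $t_j=1+p^j$ divides $\Phi_j$, so it is a prime,
and $p=2$. Modulo this prime, $v$ has order $2^j$ and $2$ has order $2j$. As $v$ is a
power of $2$ and $j$ is even, we get $j=2$ and $t_2=5$. Moreover $v=2^{n/|P|}$ has order
$4$ modulo $5$, so $|P|=n_2\ge4$. If $i>2$ were least with $t_i>5$, we would have
$(5+2^i)f_i=5\Phi_i$. Then $5\mid f_i$ and $5\equiv1\pmod{2^i}$, which is false. Hence
$t=5$, and the orbit sizes and $|H|$ are as stated.

If $n=4$, then $|K|=3$, and $P$ cannot be faithful on $F$. So $n\ge8$. A Zsigmondy prime
divisor of $2^n-1$ divides $m=|FC_K(P)|$ but not $v-1$. It therefore divides $|F|$. So
the cyclic normal subgroup $F$ is irreducible on $V$, and $H\le\Gamma L_1(2^n)$.
\end{proof}

\begin{proof}[Proof of Theorem A]
The conditions are sufficient by Lemma \ref{camina}, which also gives the statements
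about $\Irr(G|N)$. Assume that $(G,N)$ has property (D).

If $N$ is nonabelian, some nonprincipal irreducible character of $N$ extends to $G$, by
\cite[Theorems 2--4 and Lemma 5]{bclp}. By Gallagher's theorem, all irreducible
characters of $G/N$ have distinct degrees. So $G/N$ is perfect, and it is trivial by
\cite{bch}. Then $(G,G')$ has property (D) and $G$ is not solvable, contrary to
\cite{bch}. Thus $N$ is elementary abelian, of order $p^n$ say.

Let $\lambda\in\Irr(N)^\#$. By the Clifford correspondence and Theorem \ref{inv},
$G(\lambda)$ is a $p$-group and $\lambda$ is fully ramified in $G(\lambda)/N$. So $(G,N)$
is a Camina pair, $|G(\lambda):N|$ is a square, and $C_G(N)=O_p(G)$. Lemma \ref{orbits},
applied to the action of $G/C_G(N)$ on $\Irr(N)$, gives (1) or (2). Finally, a normal
subgroup containing some $x\notin N$ contains $xN$, and hence $N$.
\end{proof}

\begin{proof}[Proof of Theorem B]
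In cases (1) and (2) the degrees in $\Irr(G|M)$ are $1,2$ and $2,8$. In case (3) put
$m=|G|_{2'}$. By Lemma \ref{camina}, the squares of the degrees are the numbers
$m|G:M_i|$, together with $4m|G:M_i|$ for factors of type (2). Such factors have order
at least $2^8$, so the degrees are distinct.

Conversely, assume (D), and let $1=M_0<\dots<M_k=M$ be a $G$-chief series. Each pair
$(G/M_{i-1},M_i/M_{i-1})$ has property (D). We first examine two consecutive factors,
which after passing to a quotient we may take to be $M_1$ and $M_2/M_1$.

Suppose that both are $p$-groups, and put $m=|G|_{p'}$. By Theorem A, each has order
$m+1$, or else $p=2$ and its order is $5m+1\ge2^8$. The numbers $m+1$ and $5m+1$ are both
powers of $2$ only for $m=3$. So the two factors have the same order $q$. A Sylow
$p$-subgroup is the stabilizer of a nonprincipal character of each factor, so
$|G:M_1|_p$ and $|G:M_2|_p$ are squares. Thus $q$ is a square.

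We claim that $p=2$. If not, both factors are of type (1), with characters
$\chi_1,\chi_2$, say. Write $\iota(X)$ for the number of involutions of a group $X$. For
$i=1,2$, every involution of $G/M_{i-1}$ inverts $M_i/M_{i-1}$, so
$\iota(G/M_{i-1})=q\,\iota(G/M_i)$. These numbers are nonzero, since $m=q-1$ is even.
The Frobenius--Schur formula now gives
$$\chi_i(1)=\iota(G/M_{i-1})-\iota(G/M_i)=(q-1)\,\iota(G/M_i).$$
So $\chi_1(1)=q\chi_2(1)$. But $\chi_1(1)^2=q\chi_2(1)^2$ by Lemma \ref{camina}, and the
claim follows.

Suppose next that $M_1$ is a $p$-group and $M_2/M_1$ is an $r$-group, with $r\ne p$. Then
$O_p(G/M_1)=1$, so $C_G(M_1)=M_1$. If $R$ is a Sylow $r$-subgroup of $M_2$, the Frattini
argument shows that $H=N_G(R)$ complements $M_1$. Each $\lambda\in\Irr(M_1)^\#$ therefore
extends to its stabilizer. It is also fully ramified there, so $G(\lambda)=M_1$. Thus $H$
is a Frobenius complement, and $|H|=|M_1|-1$ by (D). It follows that $|R|=r$. The
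stabilizer of a nonprincipal character of $R$ is $C_H(R)$, which is a cyclic or
generalized quaternion $r$-group with an irreducible character of degree
$|C_H(R):R|^{1/2}$. So $C_H(R)$ is $R$ or $Q_8$. If $r$ were odd, then $|H|=r(r-1)$
would be even, and the central involution of $H$ would lie in $C_H(R)=R$. Hence $r=2$,
and $G$ is $S_3$ or $3^2{:}Q_8$.

We return to the whole series. If its factors belong to a single prime, (3) holds.
Otherwise some factor of order $3$ or $9$ is followed by a factor of order $2$. We have
seen that a $3$-group is never the upper of two consecutive factors, so these are the
first two. Thus $G$ is $S_3$ or $3^2{:}Q_8$. Since $G/M_2$ is trivial or a four-group,
it does not have a unique minimal normal subgroup. Hence $M=M_2$, and (1) or (2) holds.
\end{proof}

\section{Pairs with two characters in $\Irr(G|N)$}

In this section all modules are finite, are over $\F_2$, and are written additively.
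Let $H$ be a group, let $N\ne0$ and $B$ be $H$-modules, and identify $V=N^*$ with
$\Irr(N)$. Choose an arbitrary bilinear form $f_\lambda$ on $B$ for each
$\lambda\in V^\#$, and put
$$F_\lambda(b_1,b_2)=\sum_{x\in H}f_{x^{-1}\lambda}(x^{-1}b_1,x^{-1}b_2).$$
This form is $H(\lambda)$-invariant. Let $B_\lambda$ be the group $B\times\F_2$ with the
product
$$(b_1,e_1)(b_2,e_2)=(b_1+b_2,\ e_1+e_2+F_\lambda(b_1,b_2)).$$
Finally, let $\Gamma$ be a subgroup of $B\rtimes H$ that projects onto $H$, and let
$\Gamma_\lambda$ be the inverse image of $\Gamma$ in $B_\lambda\rtimes H(\lambda)$.

The forms $F_\lambda$ need not depend linearly on $\lambda$. The next lemma shows that
they can nevertheless be realized in a single group. Its proof uses a variant of
Higman's linearization trick \cite{hig}.

\begin{lemma}\label{lin}
There is a group $G$ with $N\unlhd G$, acting on $N$ through an epimorphism $G\to H$,
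such that for every $\lambda\in V^\#$ the number $|\Irr(G|\lambda)|$ equals the number of
irreducible characters of $\Gamma_\lambda$ that are nontrivial on the central subgroup
$\F_2$.
\end{lemma}

\begin{proof}
Identify $V$ with the additive group of a field $\F_q$. The powers of $\lambda$ span the
$\F_q$-valued functions on $\F_q^\times$, so
$f_\lambda=\sum_{j=0}^{q-2}\lambda^{1-j}c_j$ for suitable $\F_q$-bilinear forms $c_j$ on
$\F_q\otimes B$. Choose an additive map $\varepsilon:\F_q\to\F_2$ with $\varepsilon(1)=1$.
Put $W_0=(\F_q\otimes B)^{q-1}$. For $z=(z_0,\dots,z_{q-2})\in W_0$, $b\in B$ and
$\lambda\in V$, define
\begin{align*}
L_\lambda(z,b)&=(\lambda z_0+\lambda b,\ \lambda^2z_1+\lambda z_0,\ \dots,\
\lambda^2z_{q-2}+\lambda z_{q-3}),\\
C_\lambda(z,b)&=\varepsilon\Bigl(\lambda\sum_jc_j(z_j,b)\Bigr).
\end{align*}
Both expressions are additive in $\lambda$. For $\lambda\ne0$ the map $L_\lambda(\cdot,0)$
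is invertible, and $L_\lambda(z,b)=0$ has the unique solution $z_j=\lambda^{-j}b$. Hence
\begin{equation}\label{schur}
L_\lambda(z,b_1)=0\quad\text{implies}\quad C_\lambda(z,b_2)=f_\lambda(b_1,b_2).
\end{equation}

Let $W$ and $W'$ be the modules of functions from $H$ to $W_0$ and to its $\F_2$-dual,
with $(hw)(x)=w(h^{-1}x)$. Put $Y=W\oplus W'\oplus B$. For $y_i=(w_i,u_i,b_i)\in Y$,
define $\gamma(y_1,y_2)\in N=V^*$ by requiring its value at $\lambda$ to be
$$\sum_{x\in H}\Bigl(\bigl\langle L_{x^{-1}\lambda}(w_1(x),x^{-1}b_1),\,u_2(x)\bigr\rangle
+C_{x^{-1}\lambda}(w_1(x),x^{-1}b_2)\Bigr).$$
The map $\gamma$ is bilinear and $H$-equivariant. So $H$ acts on the group $P=Y\times N$
with the product
$$(y_1,n_1)(y_2,n_2)=(y_1+y_2,\ n_1+n_2+\gamma(y_1,y_2)).$$
Let $G$ be the inverse image of $\Gamma$ under $P\rtimes H\to B\rtimes H$.

The subgroup $M=W'\times N$ is elementary abelian and normal in $G$. Fix
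$\lambda\in V^\#$, and let $\hat\lambda$ be its extension to $M$ that is trivial on $W'$.
The commutator of $y\in Y$ and $u\in W'$ is $\gamma(y,u)$. As all the maps
$L_{x^{-1}\lambda}(\cdot,0)$ are invertible, $W$ permutes the extensions of $\lambda$ to
$M$ transitively. Thus $|\Irr(G|\lambda)|=|\Irr(G(\hat\lambda)|\hat\lambda)|$.

An element $(w,u,b,n)h$ of $G$ fixes $\hat\lambda$ exactly when $h\in H(\lambda)$ and
$L_{x^{-1}\lambda}(w(x),x^{-1}b)=0$ for all $x$. For each $b$ there is exactly one such
$w$. By \eqref{schur}, the map $(w,u,b,n)h\mapsto(b,\lambda(n))h$ is a homomorphism from
$G(\hat\lambda)$ onto $\Gamma_\lambda$. Its kernel is $\Ker(\hat\lambda)$, and it maps $M$
onto $\F_2$. The lemma follows.
\end{proof}

We now choose $\Gamma$. The use of a twisted subgroup of a semidirect product is modeled
on the Camina pairs of Gagola \cite{gag} and Lewis \cite{lew} that are not $p$-closed.

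\begin{lemma}\label{exist}
Let $V\ne0$ and $U$ be $H$-modules, with $\dim U$ even, and let $\delta:H\to U$ be a
$1$-cocycle. Assume that for every $\lambda\in V^\#$, either $H(\lambda)=1$ or $\delta$
maps $H(\lambda)$ bijectively onto $U$. Then there is a Camina pair $(G,N)$ with
$\Irr(N)=V$, where $G$ acts through an epimorphism $G\to H$.
\end{lemma}

\begin{proof}
Let $A$ and $A'$ be the modules of functions from $H$ to $U$ and to $U^*$, with
$(ha)(x)=a(h^{-1}x)$. The map $\tau(a)=\sum_xx\,a(x)$ is an $H$-epimorphism $A\to U$. Put
$B=A\oplus A'$ and
$$\Gamma=\{(a,a')h\in B\rtimes H\mid\tau(a)=\delta(h)\}.$$
This is a subgroup that projects onto $H$, and $B_0=\Gamma\cap B=\Ker(\tau)\oplus A'$
has even dimension.

In each regular orbit on $V^\#$ choose one point $\mu$. Choose $f_\mu$ so that
$f_\mu(b_1,b_2)+f_\mu(b_2,b_1)$ is nondegenerate on $B_0$, and take the zero form at the
other points of the orbit. Then $F_\mu=f_\mu$. So $\Gamma_\mu$ is a central extension of
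$B_0$ with nondegenerate commutator form, and exactly one of its irreducible characters
is nontrivial on $\F_2$.

For all $\lambda\in V^\#$ with $H(\lambda)\ne1$, put
$f_\lambda(b_1,b_2)=\langle a_1(1),a_2'(1)\rangle$, where $b_i=(a_i,a_i')$. Then
$F_\lambda(b_1,b_2)=\sum_x\langle a_1(x),a_2'(x)\rangle$. The subgroup $D=A'\times\F_2$
of $\Gamma_\lambda$ is abelian and normal, of index $|\Ker(\tau)|\,|U|=|A'|$. Consider its
character $\nu(a',e)=(-1)^e$. If an element of $\Gamma_\lambda$ lying over $(a,a')h$ fixes
$\nu$, then $a=0$. So $\delta(h)=0$, and $h=1$. Thus the stabilizer of $\nu$ is $D$, and
its orbit consists of all $|A'|$ characters of $D$ that are nontrivial on $\F_2$. Again
exactly one irreducible character of $\Gamma_\lambda$ is nontrivial on $\F_2$.

Lemmas \ref{lin} and \ref{camina} complete the proof.
\end{proof}

\begin{proof}[Proof of Theorem C]
Let $n\equiv4\pmod8$ with $n\ge12$, and let $V=\F_{2^n}$. Let $K$ be the group of fifth
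powers in $\F_{2^n}^\times$, let $\sigma(x)=x^v$ with $v=2^{n/4}$, and put
$H=K\rtimes\langle\sigma\rangle$. The module $V$ is irreducible, since $|K|>2^{n/2}$. As
$v$ has order $4$ modulo $5$, the group $\langle\sigma\rangle$ permutes the four
nontrivial cosets of $K$ regularly. So $H$ has two orbits on $V^\#$. One is $K$, with
stabilizers conjugate to $\langle\sigma\rangle$, and the other is regular, of size $4|K|$.

Let $H/K$ act on $U=\F_2^2$, with $\sigma$ acting as the affine map
$(x,y)\mapsto(y+1,x)$. This action is regular. Its linear part makes $U$ an $H$-module,
and $\delta(h)=h\cdot0$ is a cocycle as in Lemma \ref{exist}. The resulting pair is of
type (2) in Theorem A.

For the second statement, take $q=4^j$, $V=\F_q[\xi]$ with $\xi^2=0$, and
$H=V^\times=\F_q^\times\times(1+\F_q\xi)$. The units form a regular orbit. The other
nonzero vectors form an orbit of size $q-1$, with stabilizer $1+\F_q\xi$. Let $U$ be this
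stabilizer, viewed as a trivial module, and let $\delta$ be the projection. By Lemmas
\ref{exist} and \ref{camina} we get a pair with property (D), whose normal subgroup has
two chief factors of order $q$.
\end{proof}

\section{Distinct degrees over an invariant character of a $p$-group}

An element $x$ is \emph{rational} in a group if it is conjugate there to every generator
of $\langle x\rangle$. We use \cite{atlas} for the Schur multipliers and outer
automorphism groups of the simple groups, and for the classes and character degrees of
the individual groups named below. We write $L_n^+=L_n$ and $L_n^-=U_n$, and $\varphi$
is Euler's function.

\begin{lemma}\label{simple}
Let $S$ be a nonabelian simple group and $p$ a prime. Assume that $p$ divides the order
of the Schur multiplier of $S$, or that $\Out(S)$ has a noncyclic $p$-subgroup. If all
$p'$-elements of $S$ are rational in $\Aut(S)$, then $p\le3$ and $S$ is one of:
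\begin{enumerate}
\item[(i)] $L_2(q)$, $L_3^\pm(q)$, $U_4(3)$;
\item[(ii)] $A_n$ with $n\ge7$, a sporadic group, $U_n(2)$ with $n=4$ or $n\ge6$,
$Sp_6(2)$, $\Omega_8^+(2)$, $Sz(8)$, $G_2(3)$, $G_2(4)$, $F_4(2)$, ${}^2E_6(2)$.
\end{enumerate}
For the groups in (ii), $|\Out(S)|$ divides $6$.
\end{lemma}

\begin{proof}
For the listed groups, the assertions about $p$ and $\Out(S)$ are read from the tables
of multipliers and outer automorphism groups. The same tables show that any other group
satisfying the first hypothesis belongs to one of the following families:
\begin{enumerate}
\item[(a)] $L_n^\pm(q)$ with $n\ge4$, $PSp_{2n}(q)$ with $n\ge2$ and $q$ odd, the
orthogonal groups of dimension at least $7$, $E_6^\pm(q)$ and $E_7(q)$, all with $q\ge4$;
\item[(b)] $L_n(3)$ with $n\ge4$, $U_n(3)$ with $n\ge6$, $PSp_{2n}(3)$ with $n\ge3$, the
orthogonal groups over $\F_3$ of dimension at least $7$, and $E_7(3)$.
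\end{enumerate}
Here $p$ divides $6(q^2-1)$. Write $q=r^f$ with $r$ prime. We work in the simply connected
group, to which elements of order prime to its center lift uniquely with the same order.
Let $V$ be its natural module, or the module of dimension $27$ or $56$ in types $E_6$ and
$E_7$. An automorphism carries $V$ to a Frobenius twist of $V$ or $V^*$, or, for
$P\Omega_8^+(q)$, of a half-spin module. In types $E_6$ and $E_7$, the restriction of $V$
to a subgroup $\mathrm{Spin}_8^+(q)$ consists of trivial modules and equally many copies
of the three $8$-dimensional modules.

In case (a) put $m=(q^2+1)/(2,q-1)$, which is prime to $6(q^2-1)$. Take $x$ of order $m$ in
a natural subgroup $Sp_4(q)$ in the linear, unitary and symplectic cases. In the other
cases take it in a natural $\Omega_4^-(q)$, working inside $\mathrm{Spin}_8^+(q)$ for
$E_6$ and $E_7$. On a natural module the nontrivial eigenvalues of $x$ are
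$\zeta^{\pm1},\zeta^{\pm q}$, for some $\zeta$ of order $m$. On an $8$-dimensional
half-spin module the eigenvalues are $\eta^{\pm1},\eta^{\pm q}$, each twice, where $\eta$
has order $m$ and $\eta^2=\zeta^{1+q}$. So in all cases the nontrivial eigenvalues of
largest multiplicity on $V$ form a single $\langle q\rangle$-orbit of primitive $m$th
roots of unity. For $P\Omega_8^+(q)$, an automorphism normalizing $\langle x\rangle$
cannot carry $V$ to a half-spin module, because of the eigenvalue $1$.

The rationality of $x$ now implies that $(\mathbb Z/m)^\times$ is generated by $r$ and
$-1$. As $r^{2f}\equiv-1\pmod m$, this gives $\varphi(m)\le4f$, which is false for $q=4$.
It is false for $q\ge5$ too: all prime divisors of $m$ are at least $5$, so
$\varphi(m)^2\ge3m>16f^2$.

In case (b) take $x$ of order $13$ in a natural subgroup $SL_3(3)$, again inside
$\mathrm{Spin}_8^+(3)$ for $E_7$. Its nontrivial eigenvalues on all the modules above, and
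on their twists and duals, lie in one set $\{\zeta^{\pm1},\zeta^{\pm3},\zeta^{\pm9}\}$.
Those of $x^2$ lie outside this set, so $x$ is not rational in $\Aut(S)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{inv}]
Call a character triple $(T,Z,\theta)$ a \emph{$p$-triple} if $\theta$ extends to $R$ for
every Sylow $\ell$-subgroup $R/Z$ of $T/Z$ with $\ell\ne p$. Equivalently, its class in
$H^2(T/Z,\mathbb C^\times)$ has $p$-power order. This holds if $Z$ or $T/Z$ is a $p$-group.
We show, for every $p$-triple in which the members of $\Irr(T|\theta)$ have distinct
degrees, that $T/Z$ is a $p$-group and $\theta$ is fully ramified.

Take a counterexample with $X=T/Z$ of least order. After replacing the triple by an
isomorphic one, we may assume that $Z$ is a central cyclic $p$-group and $\theta$ is
faithful. By \cite[Theorem E]{bik}, $X$ is not solvable.

\setcounter{step}{0}
\begin{step}
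Every $p'$-element of $X$ is rational in $X$.
\end{step}

The restrictions of the members of $\Irr(T|\theta)$ span the class functions $f$ on the
$p'$-elements of $T$. Indeed, $f$ extends to the class function with value
$\theta(z)f(x)$ at $zx$, for $z\in Z$ and $x$ a $p'$-element, and value $0$ elsewhere; this
function lies in the span of $\Irr(T|\theta)$. A Galois automorphism fixing the $p$-power
roots of unity permutes $\Irr(T|\theta)$ and preserves degrees, so it fixes every member.
The step follows.

\begin{step}
Let $Z<M\unlhd T$, and assume that $(T(\phi),M,\phi)$ is a $p$-triple for all
$\phi\in\Irr(M|\theta)$. Then $T/M$ is a $p$-group, and each such $\phi$ is fully ramified in
$T(\phi)/M$. If $\Delta\subseteq\Irr(M|\theta)$ is a nonempty $T$-invariant set of
characters of equal degree, then $|\Delta|\in|T:M|\,\cS_p$.
\end{step}

By minimality and the Clifford correspondence, each $T(\phi)/M$ is a $p$-group in which
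$\phi$ is fully ramified. Let $R$ be a Sylow $\ell$-subgroup of $T$, with $\ell\ne p$. The
character $(\theta\times1_R)^{MR}$ has an irreducible constituent of degree prime to $\ell$.
It restricts to an $R$-invariant member of $\Irr(M|\theta)$, so $R\le M$. Hence $T/M$ is a
$p$-group. The character $\chi\in\Irr(T|\phi)$ satisfies
$\chi(1)^2=\phi(1)^2|T:M|\,|T:T(\phi)|$. So the orbits in $\Delta$ have distinct sizes, and
the last assertion holds because each $|T(\phi):M|$ is a square.

\medskip
In particular $O_p(X)=1$. Fix a minimal normal subgroup $M/Z$ of $X$. If $M=Z\times M_0$
with $M_0\unlhd T$, then minimality, applied to $T/M_0$, shows that $T/M$ is a $p$-group.
As $X$ is not solvable, $M/Z$ is therefore nonabelian. Write $M=ZL_1\cdots L_k$, where the
$L_i$ are conjugate components of $T$ with $Z(L_i)\le Z$. Put $L=L_1$ and $S=L/Z(L)$. Let
$\Lambda_i$ be the set of irreducible characters of $L_i$ lying over $\theta_{Z(L_i)}$, and
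put $\Lambda=\Lambda_1$. We identify $\Irr(M|\theta)$ with $\Lambda_1\times\dots\times\Lambda_k$.

\begin{step}
Step 2 applies to $M$.
\end{step}

If $Z(L)=1$, we have just seen that $T/M$ is a $p$-group. So let $Z(L)\ne1$. Then Lemma
\ref{simple} applies to $S$, by Step 1. For $\ell\ne p$, every $\ell$-subgroup of $\Out(L)$
that centralizes $Z(L)$ is cyclic. Indeed, $\Out(S)$ has cyclic Sylow $\ell$-subgroups
unless $p=3$, $\ell=2$, and $S$ is $L_2(9)$, $L_3(q)$ or $U_4(3)$. For $L_2(9)$, the
four-group $\Out(S)$ acts nontrivially on $Z(L)$. For $L_3(q)$, a Sylow $2$-subgroup is the
direct product of a cyclic group and the group generated by the graph automorphism, which
inverts $Z(L)$. For $U_4(3)$, the group $\Out(S)$ acts faithfully on the Sylow
$3$-subgroup $C_3\times C_3$ of the multiplier, so the subgroup in question has order at
most $2$.

Let $\phi=(\psi_1,\dots,\psi_k)\in\Irr(M|\theta)$, and let $R$ be a Sylow $\ell$-subgroup of
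$T(\phi)$. Put $R_i=N_R(L_i)$ and $C_i=C_R(L_i)$. Since $R\cap L_i$ is a Sylow subgroup of
$L_i$, the group $L_iR_i/L_iC_i$ embeds in $\Out(L_i)$, and so it is cyclic. Also
$L_i\cap C_i=1$. Hence $\psi_i$ extends to $L_iR_i/C_i$.

Put $\tilde M=Z\times L_1\times\dots\times L_k$, and pull this extension back to
$\tilde M\rtimes R_i$, with the other factors of $\tilde M$ acting trivially. For one $i$
in each $R$-orbit, tensor induce it to $\tilde M\rtimes R$. The product of these
characters and $\theta$ extends $\theta\times\psi_1\times\dots\times\psi_k$. The kernel of
$\tilde M\rtimes R\to MR$ is generated by the kernel of $\tilde M\to M$ and the elements
$(y^{-1},y)$ with $y\in R\cap L_j$, $1\le j\le k$. The latter elements are permuted by $R$
and lie in the kernel of each character that was pulled back. So our product is a character
of $MR$ extending $\phi$, as required.

\begin{step}
$k=1$, and $X$ is almost simple with socle $S$.
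\end{step}

The $p'$-elements of $L$ have at least three different orders, by Burnside's theorem. By
the spanning argument of Step 1, $N_T(L)$ has at least three orbits on $\Lambda$. Choose
three, of sizes $a,b,c$, and transport them to each $\Lambda_i$ by conjugation. Suppose that
$k\ge2$, and prescribe how many coordinates lie in the three orbits, in the four ways
$$(k-1,1,0),\quad(k-1,0,1),\quad(k-2,2,0),\quad(k-2,1,1).$$
We get four $T$-invariant sets of characters, each of constant degree, with sizes
$$ka^{k-1}b,\quad ka^{k-1}c,\quad\tbinom k2a^{k-2}b^2,\quad k(k-1)a^{k-2}bc.$$
These lie in one coset of $\cS_p$. But the product of the first and last is twice the product
of the other two, and $2\notin\cS_p$. So $k=1$. The normal subgroup $C_X(S)$ embeds in the
$p$-group $T/M$, and hence it is trivial.

\medskip
Thus $A=T/M$ is a $p$-subgroup of $\Out(S)$. From Step 2 we obtain:
\begin{enumerate}
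\item[($\alpha$)] the stabilizer in $A$ of a member of $\Lambda$ is trivial or noncyclic;
\item[($\beta$)] the multiplicity of each degree occurring in $\Lambda$ lies in $|A|\cS_p$, so
the multiplicities $1$ and $2$ do not both occur.
\end{enumerate}
If $A=1$, the degrees in $\Lambda$ are distinct. If $Z(L)=1$, then $A\ne1$ by \cite{bch},
and $A$ fixes $1_S$, so $A$ is noncyclic. Hence Lemma \ref{simple} applies in all cases.

\begin{step}
$S$ is not in list (i) of Lemma \ref{simple}.
\end{step}

Let $S=L_2(q)$, where $q=r^f$ with $r$ prime. If $p=3$, then $q=9$ and $A=1$, and the
elements of order $5$ contradict Step 1. So $p=2$, and we may take $q$ odd, say
$q\equiv\epsilon\pmod4$ with $\epsilon=\pm1$. If $Z(L)=1$, the degree $q$ occurs once and
$(q+\epsilon)/2$ twice, contrary to ($\beta$). So $L=SL_2(q)$. In $\Lambda$ the degrees
$(q-\epsilon)/2$, $q-1$, $q+1$ have multiplicities $2$, $(q-\epsilon)/4$,
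$(q-2+\epsilon)/4$. By ($\beta$) these are all even, so $q\equiv1\pmod8$. The characters of
degree $q-1$ fall into orbits of distinct sizes $|A|/4^i$, so
$(q-1)/4<4|A|/3\le8f/3$. Hence $q=9$, and $|A|=2$ by ($\beta$). By ($\alpha$), every member
of $\Irr(T|\theta)$ is induced from $M$.

Now $X$ is $S_6$, $PGL_2(9)$ or $M_{10}$. It has an element $gZ\notin S$, of order $6$, $10$
or $8$ respectively, that generates its own centralizer. Then $g$ is not conjugate to $gz$
for any $z\in Z^\#$, so some member of $\Irr(T|\theta)$ is nonzero at $g\notin M$. This is a
contradiction.

Let $S=L_3^\epsilon(q)$ with $q=r^f\ge3$. It has an element $x$ of order
$m=(q^2+\epsilon q+1)/(3,q-\epsilon)$, prime to $6$, with
$|N_S(\langle x\rangle):C_S(x)|=3$. By Step 1, $\varphi(m)$ divides $3|A|$, and so $p=2$. If
$Z(L)\ne1$, then $S=L_3(4)$. If $Z(L)=1$, then $A$ is noncyclic, so $\epsilon=+$, $f$ is
even, and $A$ embeds in $C_2\times C_f$. An abelian group in which a character is fully
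ramified is the direct product of two isomorphic groups. Hence $|A|=4$ and
$\varphi(m)\le12$. So $m\le42$, and again $S=L_3(4)$. The degree $64$ now occurs once in
$\Lambda$. According as $|Z(L)|$ is $1$, $2$ or $4$, the degree $45$, $10$ or $80$ occurs
twice. This contradicts ($\beta$).

Let $S=U_4(3)$. Its elements of order $7$ are not real, so $|A|$ is even and $p=2$. For each
of $|Z(L)|=1,2,4$, the degree $896$ occurs once in $\Lambda$ and $640$ occurs twice, contrary
to ($\beta$).

\begin{step}
$S$ is not in list (ii) of Lemma \ref{simple}.
\end{step}

Here $|A|\le p$, so $Z(L)\ne1$, and $A$ is semiregular on $\Lambda$ by ($\alpha$). We first
show that $A=1$. If $|A|=p=3$, then $S$ is $U_n(2)$ with $n\ge6$, or ${}^2E_6(2)$. These have
nonreal elements of order $11$ and $19$, respectively, which are not real in $X$ either. This
contradicts Step 1.

For $p=2$ it suffices to find an $A$-invariant member of $\Lambda$. If $S$ is of Lie type in
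characteristic $2$, the $2$-block of $L$ containing the Steinberg character has the central
defect group $Z(L)$. It therefore contains exactly one member of $\Lambda$
\cite[Theorem 9.12]{nav}. If $S=A_n$, take spin characters of $2.S_n$ labeled by $(n)$ and
$(n-1,1)$. These partitions have opposite parities, so by Schur's theory \cite{hh} one of the
two characters is irreducible on $L$, and the other splits into two characters of equal
degree. The sporadic cases with $\Out(S)\ne1$ are
$$L=2.M_{12},\ 2.M_{22},\ 4.M_{22},\ 2.J_2,\ 2.HS,\ 2.Suz,\ 2.Fi_{22}.$$
In these, $\Lambda$ has a unique member of degree $12$, $56$, $176$, $14$, $56$, $220$, $352$,
respectively.

So $A=1$. The degrees in $\Lambda$ are then distinct, and all $p'$-elements are rational in
$S$. The first condition fails for $2.A_n$, as just seen. It also fails for $2.Sp_6(2)$ and
$2.\Omega_8^+(2)$, which have two faithful characters of degree $64$ and $224$, respectively.
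In every remaining case there is a $p'$-element that is not rational in $S$. For a sporadic
group with nontrivial multiplier, take an element whose order is the largest prime divisor
of $|S|$, except in $J_2$, where we take order $5$. For the other groups take the order
shown below, noting that $p=2$ for $U_4(2)$.
$$
\begin{array}{c|c|c|c|c|c}
A_7&U_4(2)&U_n(2),\ n\ge6&Sz(8),\,G_2(3),\,G_2(4)&F_4(2)&{}^2E_6(2)\\ \hline
7&9&11&13&17&19
\end{array}
$$
Steps 5 and 6 contradict Lemma \ref{simple}, and the theorem is proved.
\end{proof}

\end{document}
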